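\documentclass[a4paper,twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm,cite}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\set}[1]{\mathcal{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ul}{\mathsf{ul}}
\newcommand{\dl}{\mathsf{dl}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theorem}{Main result}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The capacity ceiling of cooperative massive MIMO networks without prior channel knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to within a constant gap per user, the uplink and downlink capacities of large cooperative networks in which the fading must be learned over the air. For path-loss exponent $\alpha$ in dimension $d$, coherence length $T$, $U$ users per cell, and signal-to-noise ratio $P$, both equal $\log(1+\min\{P,(T/U)^{\alpha/d-1}\})+O(1)$ per user. The converse covers arbitrary inputs, reciprocity, full-duplex operation, and ideal feedback. Hence, the saturation predicted by Lozano, Heath, and Andrews is a property of the capacity itself. Minimum mean-square error (MMSE) estimation from pilots followed by MMSE beamforming reaches this ceiling up to a term of order $\log\log(T/U)$, which no pilot-only uplink receiver can avoid.
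\end{abstract}

\section{Introduction}
Network MIMO \cite{gesbert} and cell-free massive MIMO \cite{ngo} rest on the observation that jointly processed antennas turn interference into useful signal. If the channel is known, the rate of every user then grows with the logarithm of the transmit power, however large the network is. In reality, the channel must be learned again in every coherence block. A block of $T$ symbols gives each antenna only $T$ measurements, whereas a large network has many more than $T$ transmitters. How much of the promised gain survives this shortage is one of the basic questions about cooperation.

\subsection{Is cooperation fundamentally limited?}
Lozano, Heath, and Andrews \cite{lha} argued that the spectral efficiency of a large cooperative network saturates at a level that does not depend on the power. They established this for pilot-assisted cooperation within clusters, and for network-wide noncoherent decoding under a prescribed input law. The training bottleneck of zero-forcing network MIMO was quantified in \cite{huh}.

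These results do not bound the capacity. On noncoherent channels, inputs that are merely scaled with the power may saturate while the capacity does not \cite{lm}. Moreover, a network may silence users, use very unequal powers, or adapt to feedback and reciprocal measurements within a block. The converses that optimize over the inputs address other settings. The high-power laws in \cite{zt,lap} concern networks of fixed size, whose capacity is unbounded. Villacr\'es and Koch \cite{vk} prove boundedness for one link among infinitely many interferers that share its input distribution, without cooperation. To the best of our knowledge, it has remained open whether the capacity of a large cooperative network has a ceiling, and how high that ceiling is.

\subsection{Main contribution}
We answer both questions for Rayleigh block fading with power-law path loss. Our pilot-based lower bounds use the separation principle of Miretti, Sta\'nczak, and Caire \cite{msc}. They show that, for given Gaussian measurements, the best beamformer for the standard ergodic rate bounds splits the channel into an MMSE estimate and an independent error, and handles the error as noise. The downlink inherits this structure by duality. That principle compares beamformers under a fixed rate bound, and does not address capacity.

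A similar split appears in our upper bound, where a genie supplies an estimate whose error is at the level that pilot reuse would leave. We then prove that no protocol gains more than a constant per user by treating this error as anything other than noise.

\begin{theorem}[Informal]
Let $\eta=\alpha/d-1$. In a large network, the uplink and downlink capacities per user are both
\[
\log\big(1+\min\{P,(T/U)^{\eta}\}\big)+O(1).
\]
Pilot-based MMSE estimation followed by MMSE beamforming, in time-division duplex (TDD) mode, loses at most $\eta\log\log(T/U)+O(1)$.
\end{theorem}

The $O(1)$ terms depend only on $d$, $\alpha$, a bound on the shadowing, and a bound on the number of antennas per user. The formal statements are Corollaries~\ref{cor:cap} and~\ref{cor:pilot}, summarized in Table~\ref{tab}. The constant gap in the downlink uses full-duplex pilots. For the TDD downlink, we determine the leading term only.

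\begin{table}[htbp]
\centering
\caption{Ceiling per user up to $O(1)$, with $\lambda=\log(T/U)\geq1$.}
\begin{tabular}{|l|c|c|}
\hline
& Achievable & Converse\\
\hline
Uplink, any protocol & $\eta\lambda$ & $\eta\lambda$\\
Downlink, any protocol & $\eta\lambda$ & $\eta\lambda$\\
Uplink, pilot-only & $\eta(\lambda-\log\lambda)$ & $\eta(\lambda-\log\lambda)$\\
Downlink, TDD & $\eta(\lambda-\log\lambda)$ & $\eta\lambda$\\
\hline
\end{tabular}
\label{tab}
\end{table}

\subsection{Organization of the paper}
Section~\ref{sec:model} defines the network and the admissible protocols. Section~\ref{sec:ul} derives achievable uplink rates. Section~\ref{sec:conv} proves the converse for both directions. Section~\ref{sec:dl} transfers the uplink rates to the downlink, and Section~\ref{sec:app} draws the consequences. The longer proofs are in the appendix.

\textit{Notation}: Logarithms are natural unless a base is shown, and $\log^+=\max\{\log,0\}$. Entropy and differential entropy are written $\Ent$ and $h$. The symbol $c$ denotes a positive constant that depends only on the model parameters $(d,\alpha,\kappa,\nu)$ and may change between occurrences. We write $\preceq$ for the Loewner order, and $\vec A\asymp\vec B$ if $\vec A/c\preceq\vec B\preceq c\vec A$.

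\section{System model}\label{sec:model}
The network consists of $L^d$ cells indexed by $\{1,\ldots,L\}^d$, where $L$ is a power of two. Each cell holds $U$ single-antenna users and $N$ infrastructure antennas, with $2U\leq N\leq\nu U$. There are thus $K=UL^d$ users and $M=NL^d$ antennas, and we call both \textit{nodes}. All antennas are connected to one central processor by ideal links.

For two nodes $i,j$, let $\delta_{ij}$ be the larger of $1$ and the $\ell_\infty$ distance between their cells. The channel $\vec H=[\vec h_1\ \ldots\ \vec h_K]\in\mathbb C^{M\times K}$ has independent entries $h_{mk}\sim\CN(0,\beta_{mk})$, where
\begin{equation}\label{eq:beta}
\kappa^{-1}\delta_{mk}^{-\alpha}\leq U\beta_{mk}\leq\kappa\,\delta_{mk}^{-\alpha},\qquad\alpha>d.
\end{equation}
This allows colocated or distributed antennas, arbitrary positions within the cells, and bounded shadowing. Since $\alpha>d$, all row and column sums of $(\beta_{mk})$ are at most $c$. The matrix $\vec H$ is constant over blocks of $T\geq U$ symbols and independent across blocks. No node is told its value.

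\paragraph*{Uplink} The antennas receive $\vec y_t^{\ul}=\vec H\vec x_t^{\ul}+\vec z_t^{\ul}$.

\paragraph*{Downlink} The users receive $\vec y_t^{\dl}=\vec H^\T\vec x_t^{\dl}+\vec z_t^{\dl}$.

The noise entries are i.i.d.\ $\CN(0,1)$. In each direction, the expected total transmit power, averaged over time, is at most $KP$. We define
\[
\Lambda=(T/U)^\eta,\quad P_*=\min\{P,\Lambda\},\quad R_*=\log(1+P_*).
\]

\subsection{Information constraints}
In a \textit{standard} protocol, the inputs and decisions of a user depend only on its own messages, randomness, and past outputs. The same holds for the central processor, which sees all antennas. The two directions may be active simultaneously. The protocol is TDD if one direction is silent in every symbol. We denote by $C^{\ul}$ and $C^{\dl}$ the largest reliably achievable sum rates of private messages, divided by $K$. Each is maximized separately, with the opposite direction free to assist.

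The converse holds for a larger class. We call the direction under study \textit{forward}, and the other one \textit{reverse}.

\begin{definition}[Unrestricted protocol]
Let $W$ be the forward data, and let $\Omega$ collect all other messages and random seeds. The variables $W$, $\Omega$, the fading, and the noise are mutually independent. In an unrestricted protocol, every input in either direction may be any function of $W$, $\Omega$, and all past outputs of all nodes.
\end{definition}

\section{Rates of uplink MSE processing}\label{sec:ul}
\subsection{Pilot-based estimation}
Fix an integer $s\geq1$, and set
\begin{equation}\label{eq:sp}
\tau=Us^d,\qquad p=\min\{P,s^{\alpha-d}\}.
\end{equation}
Number the users of each cell from $1$ to $U$. Two users share a pilot if they have the same number and their cells are congruent modulo $s$. The $\tau$ pilots are orthogonal sequences of length $\tau$ and power $p$ per symbol. Let $S$ be the received pilot signal, and let $\hat{\vec H}=\E[\vec H|S]$. By Gaussianity, $\tilde{\vec H}=\vec H-\hat{\vec H}$ is independent of $S$.

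\begin{lemma}\label{lem:err}
We have $\vec\Psi:=p\,\E[\tilde{\vec H}\tilde{\vec H}^\herm]\preceq c\vec I$ and $p\,\E[\tilde{\vec H}^\herm\tilde{\vec H}]\preceq c\vec I$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:err}.
\end{proof}

\subsection{MMSE beamforming}
Let the users send independent $\CN(0,p)$ data symbols. The next statement follows from \cite[Props.~2, 6, and 8]{msc}. The underlying rate bound goes back to \cite{medard,hh}.

\begin{proposition}[Separation, \cite{msc}]\label{prop:sep}
Among all functions of $S$, the beamformer $\vec v_k\propto(p\hat{\vec H}\hat{\vec H}^\herm+\vec\Psi+\vec I)^{-1}\hat{\vec h}_k$ maximizes the signal-to-interference-plus-noise ratio (SINR) of user $k$ given $S$. The maximum $\gamma_k$ satisfies
\[
(1+\gamma_k)^{-1}=\big[(\vec I+p\hat{\vec H}^\herm(\vec I+\vec\Psi)^{-1}\hat{\vec H})^{-1}\big]_{kk},
\]
and the rate $\E[\log(1+\gamma_k)]$ per data symbol is achievable.
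\end{proposition}

For $\vec B\succ\vec0$, we have $1/[\vec B^{-1}]_{kk}=\min\{\vec a^\herm\vec B\vec a:a_k=1\}$. Therefore,
\begin{equation}\label{eq:var}
1+\gamma_k=\min_{\vec a:\,a_k=1}\|\vec a\|^2+p\|(\vec I+\vec\Psi)^{-1/2}\hat{\vec H}\vec a\|^2.
\end{equation}
Let $\gamma_k^0$ be the perfect-knowledge SINR, obtained by replacing $(\hat{\vec H},\vec\Psi)$ with $(\vec H,\vec0)$.

\begin{lemma}\label{lem:perfect}
For every $p>0$,
\begin{align*}
\E[\log\det(\vec I+p\vec H^\herm\vec H)]&\geq\textstyle\sum_k\E[\log(1+\gamma_k^0)]\\
&\geq K(\log(1+p)-c).
\end{align*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:perfect}.
\end{proof}

\begin{proposition}\label{prop:mmse}
Under \eqref{eq:sp}, $\frac1K\sum_k\E[\log(1+\gamma_k)]\geq\log(1+p)-c$.
\end{proposition}
\begin{proof}
The minimizer $\vec a$ of \eqref{eq:var} is a function of $S$, and it is feasible in the problem that defines $\gamma_k^0$. By Lemma~\ref{lem:err},
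\begin{align*}
\E[1+\gamma_k^0|S]&\leq\|\vec a\|^2+p\|\hat{\vec H}\vec a\|^2+p\,\vec a^\herm\E[\tilde{\vec H}^\herm\tilde{\vec H}]\vec a\\
&\leq c(1+\gamma_k).
\end{align*}
Take logarithms, and apply Jensen's inequality and Lemma~\ref{lem:perfect}.
\end{proof}

\begin{corollary}\label{cor:tdd}
Pilots followed by data, with MMSE estimation and MMSE beamforming, achieve an uplink rate per user of at least $R_*-\eta\log(1+R_*)-c$.
\end{corollary}
\begin{proof}
Let $\ell=1+R_*$ and $s=\lfloor(T/(U\ell))^{1/d}\rfloor$. If $s=0$, then $P_*\leq\ell^\eta$, and the claimed bound is nonpositive for large enough $c$. Otherwise, $\tau\leq T/\ell$ and $P_*\ell^{-\eta}/c\leq p\leq P_*$. The pilots then cost at most $(\tau/T)\log(1+p)\leq1$, and Proposition~\ref{prop:mmse} gives the claim.
\end{proof}

\subsection{Learning the channel from the data}
The doubly logarithmic loss disappears if the data also serve to learn the channel. We use the standard penalty bound for unknown fading (see, e.g., \cite{bps}).

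\begin{proposition}\label{prop:ul}
$C^{\ul}\geq R_*-c$, with a silent downlink.
\end{proposition}
\begin{proof}
Let $\vec X$ be a block of i.i.d.\ $\CN(0,P_*)$ inputs, and let $\vec Y$ be the block of outputs. The sum rate $I(\vec X;\vec Y)/T$ is achievable, and
\[
I(\vec X;\vec Y)\geq I(\vec X;\vec Y|\vec H)-I(\vec H;\vec Y|\vec X).
\]
The first term is at least $KT(R_*-c)$ by Lemma~\ref{lem:perfect}. By Hadamard's and Jensen's inequalities, the second is at most $\sum_{m,k}\log(1+TP_*\beta_{mk})$. With $r_0=(T/U)^{1/d}\geq1$, we have $TP_*\beta_{mk}\leq\kappa(r_0/\delta_{mk})^\alpha$. For each $m$, the sum over $k$ is thus at most
\[
cUr_0^d\int_0^\infty v^{d-1}\log(1+\kappa v^{-\alpha})\,dv\leq cT.
\]
Finally, $M\leq\nu K$.
\end{proof}

\section{A converse for all protocols}\label{sec:conv}
The following bound is the main result of this paper. It applies to either direction.

\begin{proposition}\label{prop:conv}
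Let $K\geq T$. Consider an unrestricted protocol over $B$ blocks, in which the forward inputs of the first $\tau$ symbols of each block are deterministic, with $0\leq\tau<T$. The forward outputs $\vec y^{BT}$ satisfy
\[
\frac{I(W;\vec y^{BT}|\Omega)}{BKT}\leq\Big(1-\frac\tau T\Big)R_*+c+\frac{cT}{K}\log\big(K(1+P)\big).
\]
\end{proposition}

The case $\tau=0$ imposes no restriction. We first construct the genie, then state three lemmas, and finally combine them.

\subsection{A genie-aided channel estimate}
Let $r$ be the largest power of two with $Ur^d\leq T$. Then $r\leq L$. In this section, we write $\vec H=\hat{\vec H}+\tilde{\vec H}$ with independent Gaussian entries, where $\tilde h_{mk}$ has variance
\[
\tilde\beta_{mk}=\begin{cases}r^{-\alpha}/(\kappa U)&\text{if }\delta_{mk}\leq r,\\ \beta_{mk}&\text{otherwise.}\end{cases}
\]
By \eqref{eq:beta}, $\tilde\beta_{mk}\leq\beta_{mk}$, so the split exists. The genie reveals $\hat{\vec H}$, which vanishes on links longer than $r$. The remaining error satisfies
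\begin{equation}\label{eq:smooth}
\kappa^{-1}\leq U\tilde\beta_{mk}\max\{r,\delta_{mk}\}^\alpha\leq\kappa,
\end{equation}
so its variance changes little over distances of order $r$.

Partition the cells into $n_Q=K/(Ur^d)\leq2^dK/T$ cubes of side $r$, and let $Q(i)$ be the cube of node $i$. Let $\Delta(Q,Q')$ be the larger of $1$ and the $\ell_\infty$ distance between the cube indices. Cubes with $\Delta=1$ are called \textit{neighbors}. Then $\max\{r,\delta_{ij}\}$ is within a factor $2$ of $r\Delta(Q(i),Q(j))$.

Fix one block. Let $\set T$ and $\set R$ be the forward transmitters and receivers. Let $\vec x_i\in\mathbb C^T$ be the sequence sent by node $i\in\set T\cup\set R$, and let $\mathcal E=\sum_i\|\vec x_i\|^2$. After removing the contribution of $\hat{\vec H}$, node $i$ receives
\[
\tilde{\vec y}_i=\textstyle\sum_j\tilde h_{ij}\vec x_j+\vec z_i,
\]
where $j$ runs over the opposite side, and $\tilde h_{ij}=\tilde h_{ji}$ by reciprocity.

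For \textit{fixed} inputs, the vector $\tilde{\vec y}$ that stacks all the $\tilde{\vec y}_i$ is Gaussian. We denote its covariance by $\vec\Sigma$. The diagonal blocks of $\vec\Sigma$ are
\[
\vec\Sigma_i=\vec I+\textstyle\sum_j\tilde\beta_{ij}\vec x_j\vec x_j^\herm,
\]
and the blocks between distinct nodes of the same side vanish. For adaptive inputs, $\vec\Sigma$ and $\vec\Sigma_i$ denote the same functions evaluated at the realized inputs. With $b=r^{-\alpha}/U\leq1$, we also define
\[
\vec A_Q=\vec I+b\textstyle\sum_{j\in\set T}\Delta(Q,Q(j))^{-\alpha}\vec x_j\vec x_j^\herm.
\]
Whatever the inputs are, we have
\begin{equation}\label{eq:comp}
\vec\Sigma_i\asymp\vec A_{Q(i)}\ \ (i\in\set R),\qquad\vec A_Q\preceq2^\alpha\vec A_{Q'}\ \ (\text{neighbors}).
\end{equation}

\subsection{The estimation error acts as noise}
The first lemma states that the matrices $\vec A_Q$ can be described at a cost that does not grow with the power, except for one cube.

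\begin{lemma}\label{lem:net}
There is a discrete random variable $\Theta=(\vec\Theta_Q)_Q$ such that $\vec A_Q/2\preceq\vec\Theta_Q\preceq2\vec A_Q$ for all $Q$, and
\[
\Ent(\Theta)\leq cKT+cT^2\,\E[\log(1+\mathcal E)].
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:net}.
\end{proof}

The second lemma handles adaptivity. Let $\set F_t$ consist of $W$, $\Omega$, the matrices $\hat{\vec H}$ of all blocks, and all outputs of all nodes before time $t$.

\begin{lemma}\label{lem:innov}
Every unrestricted protocol satisfies $\E[\tilde{\vec y}^\herm\vec\Sigma^{-1}\tilde{\vec y}]=(M+K)T$. Moreover, summing over the symbols of the block,
\begin{multline*}
\textstyle\sum_th(\vec y_t|\set F_t)\geq|\set R|T\log(\pi e)\\
+\E\big[\log\det\vec\Sigma-\textstyle\sum_{i\in\set T}\log\det\vec\Sigma_i\big].
\end{multline*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:innov}.
\end{proof}

The third lemma handles reciprocity. It shows that the measurements of $\tilde{\vec H}$ taken in the two directions are nearly independent.

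\begin{lemma}\label{lem:rec}
For all input sequences,
\[
\log\det\vec\Sigma\geq\sum_{i\in\set T\cup\set R}\log\det\vec\Sigma_i-cKT-16T^2\log(1+\kappa\mathcal E).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rec}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}}
The estimates $\hat{\vec H}$ are independent of $(W,\Omega)$, so conditioning on them does not decrease the mutual information. Since conditioning reduces entropy,
\begin{equation}\label{eq:start}
I(W;\vec y^{BT}|\Omega)\leq\sum_{\text{blocks}}\Big(h(\vec y|\hat{\vec H})-\sum_th(\vec y_t|\set F_t)\Big),
\end{equation}
where $\vec y$ stacks the forward outputs of one block, node by node. We bound $h(\vec y|\hat{\vec H})$ by choosing an output density, as in \cite{lm}. The choice is a two-part description in the sense of \cite{riss}: first $\Theta$, then a Gaussian density.

Let $\vec\Theta_Q=\vec G_Q\vec G_Q^\herm$ with $\vec G_Q$ lower triangular, and let $\vec\xi_j=\vec G_{Q(j)}^{-1}\vec x_j$ for $j\in\set T$. For $i\in\set R$,
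\[
\vec y_i=\textstyle\sum_{j\in\set T}\hat h_{ij}\vec G_{Q(j)}\vec\xi_j+\tilde{\vec y}_i.
\]
The first $\tau$ entries of each $\vec\xi_j$ are determined by $\Theta$. Collecting all other entries in $\vec\xi$, we obtain
\[
\vec y=\vec\mu+\vec F\vec\xi+\tilde{\vec y}_{\set R},
\]
where $\vec\mu$ and $\vec F$ are functions of $(\hat{\vec H},\Theta)$. The matrix $\vec F$ has $|\set T|(T-\tau)$ columns. By triangularity, it has at most $|\set R|(T-\tau)$ nonzero rows. Hence, its rank is at most $K(T-\tau)$.

Let $\vec D=\diag(\vec\Theta_{Q(i)})_{i\in\set R}$ and $\vec\Gamma=\vec D+P_*\vec F\vec F^\herm$. The density $\CN(\vec\mu,\vec\Gamma)$ gives
\begin{multline}\label{eq:cross}
h(\vec y|\hat{\vec H})\leq\Ent(\Theta)+\E[\log\det(\pi\vec\Gamma)]\\
+\E[\|\vec\xi\|^2]/P_*+\E[\tilde{\vec y}_{\set R}^\herm\vec D^{-1}\tilde{\vec y}_{\set R}].
\end{multline}
Here we used that $\vec e^\herm\vec\Gamma^{-1}\vec e$ is the minimum of $\|\vec u\|^2/P_*+\vec w^\herm\vec D^{-1}\vec w$ over all decompositions $\vec e=\vec F\vec u+\vec w$. We now bound the last three terms of \eqref{eq:cross}.

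\textit{The input term.} We have $2\vec\Theta_Q\succeq\vec I+b\sum_{j\in\set T\cap Q}\vec x_j\vec x_j^\herm$. Hence, $\sum_{j\in\set T\cap Q}\|\vec\xi_j\|^2$ is at most both $2\sum_{j\in\set T\cap Q}\|\vec x_j\|^2$ and $2T/b$. Moreover, $n_QT/b=KTr^{\alpha-d}\leq KT\Lambda$. The average of $\E[\|\vec\xi\|^2]$ over the blocks is therefore at most $2KTP_*$.

\textit{The error term.} A positive semidefinite matrix with $2\times2$ blocks is at most twice its block diagonal. Applied to the two sides, this gives $\vec\Sigma\preceq2\,\diag(\vec\Sigma_i)_{i\in\set T\cup\set R}$. By \eqref{eq:comp},
\[
\tilde{\vec y}_{\set R}^\herm\vec D^{-1}\tilde{\vec y}_{\set R}\leq c\textstyle\sum_i\tilde{\vec y}_i^\herm\vec\Sigma_i^{-1}\tilde{\vec y}_i\leq c\,\tilde{\vec y}^\herm\vec\Sigma^{-1}\tilde{\vec y}.
\]
By Lemma~\ref{lem:innov}, the mean of the right-hand side is at most $cKT$.

\textit{The determinant.} The entry $\hat h_{ij}$ vanishes unless $Q(i)$ and $Q(j)$ are neighbors. Hence, by \eqref{eq:comp},
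\[
\|\vec D^{-1/2}\vec F\|_{\mathrm F}^2\leq\sum_{i,j}|\hat h_{ij}|^2\,\tr\big(\vec\Theta_{Q(i)}^{-1}\vec\Theta_{Q(j)}\big)\leq cT\|\hat{\vec H}\|_{\mathrm F}^2,
\]
which has mean at most $cKT$. The rank bound and Jensen's inequality give
\begin{align*}
\E\Big[\log\frac{\det\vec\Gamma}{\det\vec D}\Big]&\leq K(T-\tau)\log\Big(1+\frac{cP_*T}{T-\tau}\Big)\\
&\leq K(T-\tau)R_*+cKT.
\end{align*}
In addition, $\log\det\vec D\leq\sum_{i\in\set R}\log\det\vec\Sigma_i+cKT$.

On the other hand, Lemmas~\ref{lem:innov} and~\ref{lem:rec} give
\begin{multline*}
\textstyle\sum_th(\vec y_t|\set F_t)\geq|\set R|T\log(\pi e)+\sum_{i\in\set R}\E[\log\det\vec\Sigma_i]\\
-cKT-cT^2\,\E[\log(1+\mathcal E)].
\end{multline*}
The terms $\E[\log\det\vec\Sigma_i]$ are finite by the power constraint, and they cancel in \eqref{eq:start}. The average of $\E[\mathcal E]$ over the blocks is at most $2KTP$. With Lemma~\ref{lem:net} and Jensen's inequality, the average summand of \eqref{eq:start} is thus at most
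\[
K(T-\tau)R_*+cKT+cT^2\log(1+2KTP).
\]
Dividing by $KT$ and using $T\leq K$ completes the proof. \hfill$\square$

\section{Rates of downlink MSE processing}\label{sec:dl}
We return to the pilots and the estimate of Section~\ref{sec:ul}. Normalize the beamformers of Proposition~\ref{prop:sep} to unit norm, and transmit $\vec x^{\dl}=\sum_j\sqrt{q_j}\,\bar{\vec v}_ju_j$. Here, the bar denotes conjugation, and the data symbols $u_j$ are i.i.d.\ $\CN(0,1)$. User $k$ receives $y_k=a_ku_k+w_k$, where $a_k=\sqrt{q_k}\,\vec v_k^\herm\hat{\vec h}_k\geq0$. The conditional variance $\E[|w_k|^2|S]$ is at least $1$ and is nondecreasing in every $q_j$. We use uplink-downlink duality \cite{sb} in the conditional form of \cite[Prop.~13]{msc}.

\begin{proposition}[Duality, \cite{sb,msc}]\label{prop:dual}
There are powers $q_k>0$, functions of $S$, such that $\sum_kq_k=Kp$ and $a_k^2/\E[|w_k|^2|S]=\gamma_k$ for all $k$.
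\end{proposition}

The users do not know $S$, so these SINRs do not directly yield achievable rates. Rounding the gains removes the need for $S$.

\begin{proposition}\label{prop:dl}
Under \eqref{eq:sp}, the downlink rate $\log(1+p)-c$ per user and data symbol is achievable with no channel knowledge at the users.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:dl}.
\end{proof}

\begin{corollary}\label{cor:dl}
The rate in Corollary~\ref{cor:tdd} is also achievable in the TDD downlink. With full-duplex pilots, $C^{\dl}\geq R_*-c$.
\end{corollary}
\begin{proof}
The first claim follows from the proof of Corollary~\ref{cor:tdd}, with Proposition~\ref{prop:dl} in place of Proposition~\ref{prop:mmse}.

For the second, divide each block into epochs $i=0,1,\ldots$ of lengths $\tau_i=U2^{id}$, and truncate the last one. In epoch $i$, the users send the pilots for $s=2^i$. In epoch $i+1$, the downlink uses the resulting estimate. A symbol $t$ in epoch $i+1$ satisfies $t\leq2^{d+1}\tau_i$, so its power in \eqref{eq:sp} satisfies $p\geq P_*(t/T)^\eta/c$. Coding across blocks, position $t$ therefore carries at least $R_*-\eta\log(T/t)-c$ per user. In epoch $0$, we have $t\leq U$, and this quantity is nonpositive. The claim follows from $\sum_{t\leq T}\log(T/t)\leq T$.
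\end{proof}

\section{Applications}\label{sec:app}
\subsection{The capacity ceiling}
Fano's inequality and Proposition~\ref{prop:conv} with $\tau=0$ give an upper bound on the capacities. Proposition~\ref{prop:ul} and Corollary~\ref{cor:dl} give the matching lower bound.

\begin{corollary}\label{cor:cap}
For all $P>0$ and $K\geq T\geq U$, both $C=C^{\ul}$ and $C=C^{\dl}$ satisfy
\[
R_*-c\leq C\leq R_*+c+\frac{cT}{K}\log\big(K(1+P)\big).
\]
In particular, $\limsup_{L\to\infty}C\leq\eta\log(T/U)+c$ for every $P$. The upper bounds also hold with ideal output feedback and with cooperating users.
\end{corollary}

For example, in a planar network with $\alpha=4$, the ceiling grows like $\log_2(T/U)$ bits per user. Raising $P$ beyond $T/U$ adds at most a constant.

\begin{remark}
Some finite-size term is unavoidable. For $T\geq2$, a single active user already gives a fixed network a rate that grows like $\log P$ \cite{zt}. Corollary~\ref{cor:cap} shows that this effect contributes at most a constant per user once $K\geq T\log(K(1+P))$.
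\end{remark}

\subsection{The price of pilot-only processing}
Call an uplink scheme \textit{pilot-only} if it sends $\tau<T$ arbitrary deterministic pilot symbols, followed by i.i.d.\ data vectors $\vec x$, and has rate per user
\[
R^{\mathsf{pil}}=(1-\tau/T)\,I(\vec x;\vec y|S)/K.
\]
Here, $\vec y$ is the output for one data symbol, and $S$ is the received pilot signal. For deterministic powers, $R^{\mathsf{pil}}$ dominates the use-and-then-forget and coherent decoding bounds of every beamformer, whether or not it is designed jointly with the estimator.

\begin{corollary}\label{cor:pilot}
Let $\lambda=\log(T/U)\geq1$. For every $P$, all pilot-only schemes satisfy
\[
\limsup_{L\to\infty}R^{\mathsf{pil}}\leq\eta(\lambda-\log\lambda)+c.
\]
If $P\geq\Lambda$, then MMSE estimation followed by MMSE beamforming achieves $\eta(\lambda-\log\lambda)-c$ in both TDD directions.
\end{corollary}
\begin{proof}
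The second claim follows from Corollaries~\ref{cor:tdd} and~\ref{cor:dl}. For the first, let $\tau'=\max\{\tau,U\}$. Consider one block of length $\tau+\tau'\leq2\tau'$ that contains the same pilots and $\tau'$ data vectors, and let $W$ be these data vectors. The power per user is at most $2TP$. Since the data vectors are independent, the mutual information between $W$ and the outputs is at least $\tau'I(\vec x;\vec y|S)$. Proposition~\ref{prop:conv}, applied with coherence length $\tau+\tau'$, gives
\[
I(\vec x;\vec y|S)/K\leq\eta\log(\tau'/U)+c+o(1)
\]
as $L\to\infty$, uniformly over the schemes. This proves the claim for $\tau<U$. For $\tau\geq U$, put $u=\tau/T$. Then $(1-u)(\lambda+\log u)\leq\lambda-\log\lambda$, because $\log u-u\lambda\leq-1-\log\lambda$ and $-u\log u\leq1$.
\end{proof}

Thus, in the saturated uplink, redesigning the pilots or the pilot-based receiver gains at most a constant. Learning the channel from the data gains $\eta\log\lambda+O(1)$, and no protocol gains more.

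\section{Conclusion}
The capacity per user of a large cooperative network without prior channel knowledge has a ceiling, and its height is $(\alpha/d-1)\log(T/U)+O(1)$. Optimized inputs, reciprocity, and feedback cannot lift it. The architecture that separates MMSE estimation from MMSE beamforming attains its leading term in both directions.

Several questions remain. We have not optimized the constants, and those produced by the converse are too large for numerical predictions. For the TDD downlink, a gap of $\eta\log\log(T/U)+O(1)$ remains between our bounds. Finally, the model assumes independent Rayleigh fading, bounded shadowing, and a bounded number of antennas per user. Known line-of-sight components or strong spatial correlation may change the answer.

\appendix
\subsection{Proof of Lemma~\ref{lem:err}}\label{app:err}
For each pilot group $\set G$, antenna $m$ observes $\sum_{k\in\set G}h_{mk}$ in noise of variance $\sigma^2=1/(\tau p)$. These observations are independent across antennas and groups. Writing $\beta_k=\beta_{mk}$, the error covariance of a group has entries
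\[
\beta_k1_{\{j=k\}}-\frac{\beta_j\beta_k}{\sigma^2+\sum_{l\in\set G}\beta_l}.
\]
Its diagonal entries satisfy
\[
\varepsilon_{mk}\leq\min\Big\{\beta_{mk},\ \sigma^2+\textstyle\sum_{j\in\set G\setminus\{k\}}\beta_{mj}\Big\}.
\]
The matrix is diagonally dominant, so it is at most twice its diagonal. The rows of $\tilde{\vec H}$ are independent, so $\vec\Psi$ is diagonal. It therefore suffices to bound all row and column sums of $(p\,\varepsilon_{mk})$ by $c$.

If $\delta_{mk}\leq s/2$, the other users in the group of $k$ are at distances at least $s\|\vec w\|_\infty/2$ from $m$, with distinct $\vec w\in\mathbb Z^d\setminus\{\vec0\}$. Hence,
\[
p\,\varepsilon_{mk}\leq\frac1\tau+\frac{cp\,s^{-\alpha}}{U}\leq\frac{c}{Us^d}.
\]
Each row or column has at most $cUs^d$ such entries. By \eqref{eq:beta}, the remaining entries sum to at most $cp\,s^{d-\alpha}\leq c$.

\subsection{Proof of Lemma~\ref{lem:perfect}}\label{app:perfect}
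The first inequality is Hadamard's inequality for $(\vec I+p\vec H^\herm\vec H)^{-1}$. For the second, we may assume $p\geq1$.

Let $\set K$ be the set of users. For each $k\in\set K$, add a virtual user $k'$ whose channel is an independent copy of $\vec h_k$, and let $\set K'$ be the set of virtual users. The function $f(\set S)=\log\det(\vec I+p\sum_{k\in\set S}\vec h_k\vec h_k^\herm)$ is submodular, and $\log(1+\gamma_k^0)=f(\set K)-f(\set K\setminus\{k\})$. Replacing $k$ by $k'$ and using submodularity twice gives
\begin{align*}
\textstyle\sum_k\E[\log(1+\gamma_k^0)]&\geq\textstyle\sum_k\E[f(\set K\cup\{k'\})-f(\set K)]\\
&\geq\E[f(\set K\cup\set K')]-\E[f(\set K)].
\end{align*}
By Hadamard's and Jensen's inequalities, $\E[f(\set K)]\leq K\log(1+cp)$.

Next, keep $2U$ antennas in each cell, and let $\vec Z$ be the resulting $2K\times2K$ channel to the real and virtual users. Then $f(\set K\cup\set K')\geq2K\log p+\log|\det\vec Z|^2$. By \eqref{eq:beta}, we can write $\vec Z=\vec Z_0+\vec Z_1$ with independent, circularly symmetric Gaussian terms. Here, $\vec Z_0$ is block diagonal, with one $2U\times2U$ block of i.i.d.\ $\CN(0,1/(\kappa U))$ entries per cell.

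The function $\zeta\mapsto\log|\det(\vec Z_0+\zeta\vec Z_1)|$ is subharmonic. Averaging it over $|\zeta|=1$ shows that $\E[\log|\det\vec Z|^2]\geq\E[\log|\det\vec Z_0|^2]$. Each block of $\vec Z_0$ contributes
\[
\textstyle\sum_{i=1}^{2U}\psi(i)-2U\log(\kappa U)\geq-2U(2+\log\kappa),
\]
where the digamma function satisfies $\psi(i)\geq\log i-1$. Combining these bounds proves the lemma.

\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}
The Hermitian $T\times T$ matrices form a real space of dimension $T^2$. By a volume comparison, an operator-norm ball of radius $\rho$ has an $\epsilon$-net with at most $(1+2\rho/\epsilon)^{T^2}$ points. Order the cubes $Q_1,Q_2,\ldots$ so that consecutive cubes are neighbors.

The spectrum of $\vec A_{Q_1}$ lies in $[1,2^g]$, where $g=\lceil\log_2(1+\mathcal E)\rceil$. Describe $g$, and let $\vec\Theta_{Q_1}$ be a nearest point in a fixed $\frac12$-net of the ball of radius $2^g$. This satisfies the required inequalities, and has entropy at most $cT^2(1+\E[g])$.

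Suppose that $\vec\Theta'=\vec\Theta_{Q_{n-1}}$ has been chosen. By \eqref{eq:comp}, the matrix $\vec B=\vec\Theta'^{-1/2}\vec A_{Q_n}\vec\Theta'^{-1/2}$ has spectrum in $[1/\rho,\rho]$, with $\rho=2^{\alpha+1}$. Let $\hat{\vec B}$ be a nearest point in a fixed $1/(2\rho)$-net of the ball of radius $\rho$. Then $\vec B/2\preceq\hat{\vec B}\preceq2\vec B$, and we set $\vec\Theta_{Q_n}=\vec\Theta'^{1/2}\hat{\vec B}\vec\Theta'^{1/2}$. Each such step adds at most $cT^2$ to the entropy. The claim follows from $n_QT^2\leq2^dKT$ and $T\leq K$.

\subsection{Proof of Lemma~\ref{lem:innov}}\label{app:innov}
Given $\set F_t$, all inputs up to time $t$ are known, and so are the residual outputs before time $t$. The posterior density of the current $\tilde{\vec H}$ is proportional to its prior times the Gaussian likelihoods of the past residuals in the block. This is the same posterior as if the realized inputs had been fixed in advance. Hence, given $\set F_t$, the residual outputs at time $t$ are Gaussian. Their mean and covariance are the one-step prediction and its error covariance in the fixed-input model.

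For fixed inputs, $\tilde{\vec y}^\herm\vec\Sigma^{-1}\tilde{\vec y}$ is the sum over $t$ of the squared norms of the whitened prediction errors. This is an algebraic identity, so it also holds at the realized inputs. The $t$th term has conditional mean $M+K$ given $\set F_t$, which proves the first claim.

Let $\vec C_t$ be the forward block of the prediction error covariance. Then $h(\vec y_t|\set F_t)=\E[\log\det(\pi e\,\vec C_t)]$. In the fixed-input Gaussian model, conditioning on all reverse outputs of the block, instead of only the past ones, reduces entropy. Thus,
\[
\textstyle\sum_t\log\det\vec C_t\geq\log\det\vec\Sigma-\sum_{i\in\set T}\log\det\vec\Sigma_i,
\]
where we used that the reverse outputs have covariance $\diag(\vec\Sigma_i)_{i\in\set T}$. This inequality holds for every input sequence. Taking expectations proves the second claim.

\subsection{Proof of Lemma~\ref{lem:rec}}\label{app:rec}
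\textit{Subsampling.} We use the dual set spectral sparsification lemma of \cite{bdm}, which builds on \cite{bss}. Suppose that $\sum_{i=1}^n\vec v_i\vec v_i^\T=\vec I_k$ and $\sum_{i=1}^n\vec u_i\vec u_i^\T=\vec I_\ell$ for real vectors, and let $k<q\leq n$. Then there are weights $\omega_i\geq0$, at most $q$ of them nonzero, with
\begin{align*}
\textstyle\sum_i\omega_i\vec v_i\vec v_i^\T&\succeq(1-\sqrt{k/q})^2\vec I,\\
\textstyle\sum_i\omega_i\vec u_i\vec u_i^\T&\preceq(1+\sqrt{\ell/q})^2\vec I.
\end{align*}
Taking the $\vec u_i$ to be the standard basis bounds every weight, as in \cite{ab}.

We deduce that any $m\leq m_0T$ vectors $\vec x_i\in\mathbb C^T$, with $m_0\geq1$, have a subset $\set S$ such that
\begin{equation}\label{eq:sub}
|\set S|\leq8T,\qquad\sum_{i\in\set S}\vec x_i\vec x_i^\herm\succeq\frac1{4m_0}\sum_i\vec x_i\vec x_i^\herm.
\end{equation}
This is trivial for $m\leq8T$. Otherwise, represent each $\vec x_i$ by the real vectors $(\Re\vec x_i,\Im\vec x_i)$ and $(-\Im\vec x_i,\Re\vec x_i)$. Whiten these $2m$ vectors on their span, which has dimension $k\leq2T$, and take $q=8T$. The lower bound is then at least $\vec I/4$, and all weights are at most $m/T$. Keeping each $\vec x_i$ that has a real vector of nonzero weight gives \eqref{eq:sub}.

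\textit{A hierarchy of nodes.} Write $L=2^Jr$, and call the dyadic cubes of side $2^jr$ the cubes of level $j$. Let $\set S_0$ contain all nodes. For $j=0,\ldots,J$, obtain $\set S_{j+1}$ by applying \eqref{eq:sub} to the nodes of $\set S_j$ in each level-$j$ cube, separately on each side. We may use $m_0=\max\{\nu,2^{d+3}\}$ throughout. The resulting sets satisfy
\[
|\set S_j|\leq cK2^{-jd},\qquad|\set S_{J+1}|\leq16T.
\]
Let $\theta=1/(4m_0)$. By induction, for every level-$j$ cube $Q$ and on each side,
\begin{equation}\label{eq:hier}
\sum_{l\in\set S_{j+1}\cap Q}\vec x_l\vec x_l^\herm\succeq\theta^{j+1}\sum_{l\in Q}\vec x_l\vec x_l^\herm.
\end{equation}

For $i\in\set S_j\setminus\set S_{j+1}$, let $\vec\Sigma_i^+=\vec I+\sum_l\tilde\beta_{il}\vec x_l\vec x_l^\herm$, where $l$ runs over the nodes of $\set S_{j+1}$ on the side opposite to $i$. For $i\in\set S_{J+1}$, let $\vec\Sigma_i^+=\vec I$.

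\textit{Comparing the determinants.} Order the nodes so that $\set S_j\setminus\set S_{j+1}$ precedes $\set S_{j+1}$ for every $j$. Apply the entropy chain rule to the fixed-input Gaussian vector $\tilde{\vec y}$ in this order. A link affects only the outputs at its two endpoints. Hence, the links that enter $\vec\Sigma_i^+$ do not affect any node preceding $i$. Conditioning in addition on all other links gives
\[
\log\det\vec\Sigma\geq\textstyle\sum_i\log\det\vec\Sigma_i^+.
\]

By \eqref{eq:smooth}, the variance $\tilde\beta_{il}$ changes by a factor of at most $\kappa^22^{\alpha(j+1)}$ as $l$ ranges over a level-$j$ cube. Together with \eqref{eq:hier}, this yields
\[
\vec\Sigma_i^+\succeq\kappa^{-2}(\theta2^{-\alpha})^{j+1}\vec\Sigma_i\qquad(i\in\set S_j\setminus\set S_{j+1}).
\]
Replacing $\vec\Sigma_i^+$ by $\vec\Sigma_i$ for these nodes therefore costs at most $\sum_{j\geq0}cT(j+1)K2^{-jd}\leq cKT$. Each of the at most $16T$ remaining nodes costs $\log\det\vec\Sigma_i\leq T\log(1+\kappa\mathcal E)$.

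\subsection{Proof of Proposition~\ref{prop:dl}}\label{app:dl}
We may assume $p\geq1$. Let $q_k$ and $a_k$ be as in Proposition~\ref{prop:dual}. Lower each power so that the gain becomes $a_k'=2^{\lfloor\log_2a_k\rfloor}$. This does not increase any interference, so
\[
\E\big[|u_k-y_k/a_k'|^2\,\big|\,S\big]\leq4/\gamma_k.
\]
Let $V_k=(\lfloor\log_2a_k\rfloor,\lfloor\log_2\gamma_k\rfloor)$ if $\gamma_k\geq1$, and let $V_k$ be a special symbol otherwise. We have $h(u_k|y_k)\leq\Ent(V_k)+h(u_k|y_k,V_k)$. The Gaussian maximum entropy bound, applied for each value of $V_k$, then gives
\begin{equation}\label{eq:dlrate}
I(u_k;y_k)\geq\E[\log^+\gamma_k]-\log8-\Ent(V_k).
\end{equation}
This rate is achievable by coding across blocks. By Proposition~\ref{prop:mmse}, it remains to show that $\frac1K\sum_k\Ent(V_k)\leq c$.

Describe the two integers in $V_k$ with two-sided geometric distributions centered near $\frac12\log_2p$ and $\log_2p$. This gives
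\[
\Ent(V_k)\leq c+c\,\E\Big[1_{\{\gamma_k\geq1\}}\Big(\Big|\log\frac{a_k^2}{p}\Big|+\Big|\log\frac{\gamma_k}{p}\Big|\Big)\Big].
\]
We have $\gamma_k\leq a_k^2\leq q_k\|\hat{\vec h}_k\|^2$. The positive parts of both logarithms are thus at most $q_k/p+\|\hat{\vec h}_k\|^2$, whose mean, averaged over $k$, is at most $c$. On $\{\gamma_k\geq1\}$, both negative parts are at most $\log2+\log^+\frac{p}{1+\gamma_k}$. Finally,
\[
\log^+\frac{p}{1+\gamma_k}=\log\frac{p}{1+\gamma_k}+\log^+\frac{1+\gamma_k}{p}.
\]
The mean of the first term, averaged over $k$, is at most $c$ by Proposition~\ref{prop:mmse}. The second term is at most $\|\hat{\vec h}_k\|^2$, since $\gamma_k\leq p\|\hat{\vec h}_k\|^2$ and $p\geq1$. Substituting into \eqref{eq:dlrate} completes the proof.

\begin{thebibliography}{99}
\bibitem{gesbert} D. Gesbert, S. Hanly, H. Huang, S. Shamai, O. Simeone, and W. Yu, ``Multi-cell MIMO cooperative networks: A new look at interference,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~9, 2010.
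\bibitem{ngo} H. Q. Ngo, A. Ashikhmin, H. Yang, E. G. Larsson, and T. L. Marzetta, ``Cell-free massive MIMO versus small cells,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~3, 2017.
\bibitem{lha} A. Lozano, R. W. Heath, and J. G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
\bibitem{huh} H. Huh, A. M. Tulino, and G. Caire, ``Network MIMO with linear zero-forcing beamforming: Large system analysis, impact of channel estimation, and reduced-complexity scheduling,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, 2012.
\bibitem{lm} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.
\bibitem{zt} L. Zheng and D. N. C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~2, 2002.
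\bibitem{lap} A. Lapidoth, ``On the high-SNR capacity of noncoherent networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~9, 2005.
\bibitem{vk} G. Villacr\'es and T. Koch, ``Wireless networks of bounded capacity,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.
\bibitem{msc} L. Miretti, S. Sta\'nczak, and G. Caire, ``A joint channel estimation and beamforming separation principle for massive MIMO systems,'' arXiv:2507.08947, 2025.
\bibitem{medard} M. M\'edard, ``The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~3, 2000.
\bibitem{hh} B. Hassibi and B. M. Hochwald, ``How much training is needed in multiple-antenna wireless links?'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~4, 2003.
\bibitem{bps} E. Biglieri, J. Proakis, and S. Shamai, ``Fading channels: Information-theoretic and communications aspects,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~6, 1998.
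\bibitem{riss} J. Rissanen, ``Modeling by shortest data description,'' \emph{Automatica}, vol.~14, no.~5, 1978.
\bibitem{sb} M. Schubert and H. Boche, ``Solution of the multiuser downlink beamforming problem with individual SINR constraints,'' \emph{IEEE Trans. Veh. Technol.}, vol.~53, no.~1, 2004.
\bibitem{bdm} C. Boutsidis, P. Drineas, and M. Magdon-Ismail, ``Near-optimal column-based matrix reconstruction,'' \emph{SIAM J. Comput.}, vol.~43, no.~2, 2014.
\bibitem{bss} J. Batson, D. A. Spielman, and N. Srivastava, ``Twice-Ramanujan sparsifiers,'' \emph{SIAM J. Comput.}, vol.~41, no.~6, 2012.
\bibitem{ab} H. Avron and C. Boutsidis, ``Faster subset selection for matrices and applications,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~34, no.~4, 2013.
\end{thebibliography}
\end{document}
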